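\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\begin{document}

\title{Bounding maps onto three-quadrics\\ with twisted one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schuhmann's theorem that numerical invariants of a smooth projective threefold $X$ with N\'eron--Severi group ${\bf Z}$ bound the degrees of its morphisms onto a smooth three-dimensional quadric. The bound is explicit and does not involve $c_2(X)$. The deepest result used is the Kodaira--Akizuki--Nakano vanishing theorem. Neither Miyaoka's inequality nor a very ampleness theorem is needed.
\end{abstract}

\section{Introduction}

A projective variety of dimension $n\geq 1$ has finite morphisms of arbitrarily large degree onto $\PP^n$. Smooth quadrics of dimension at least $3$ behave differently. Paranjape and Srinivas showed that their nonconstant selfmaps are isomorphisms (see \cite{PS}). Schuhmann proved in \cite{S} that the degree of a morphism onto the three-dimensional quadric from a smooth threefold with N\'eron--Severi group ${\bf Z}$ is bounded by numerical invariants of that threefold. Boundedness for other three-dimensional targets was then obtained by Amerik, and by Amerik, Rovinsky and Van de Ven (see \cite{A1}, \cite{ARV}).

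We will prove Schuhmann's theorem with textbook tools. The ground field is ${\bf C}$ throughout. First we fix some notation, keeping the terminology of \cite{S}.

Let $Q\subset\PP^4$ be a smooth quadric, $X$ a smooth projective threefold with N\'eron--Severi group ${\bf Z}$, and $H$ an ample divisor generating this group. Let $f:X\to Q$ be a nonconstant morphism. The {\it numerical index} $k$ of $X$ and the {\it generator degree} $d$ of $f$ are given by the numerical equivalences
\[
K_X\equiv kH,\qquad f^*\cO_Q(1)\equiv dH .
\]
Some curve is not contracted by $f$, so $d>0$. Hence $f^*\cO_Q(1)$ is ample, and $f$ is finite and surjective, of degree $d^3H^3/2$.

\begin{theorem}\label{main}
For every such $X$ and $f$ one has $d\leq 14|k|+156$, and hence
\[
\deg f\leq \tfrac12\,(14|k|+156)^3H^3 .
\]
In particular, if $k\neq0$, then $H^3=-c_1^3(X)/k^3$, so $\deg f$ is bounded in terms of $c_1^3(X)$ and $k$.
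\end{theorem}

The proof in \cite{S} bounds $\deg f$ in terms of $k$, $H^3$ and $c_2(X)H$. Its last step converts these to Chern numbers by the substitution $H=-c_1(X)/k$, which presupposes $k\neq0$. Theorem \ref{main} thus contains the result proved there for every $k$, and removes the dependence on $c_2(X)$. For $k=0$ the bound depends on $H^3$, here as well as there.

We know of three earlier proofs. Schuhmann pulls back a tangent hyperplane section of $Q$ and applies Miyaoka's inequality \cite{Mi} to the resulting nodal surface. Amerik \cite{A2} uses an infinitesimal Noether--Lefschetz theorem to get $d<3k+16r$ whenever $rH$ is very ample. Kawakami and Totaro (\cite{KT}, Theorem B) combine the trace map on differential forms with the failure of Bott vanishing on $Q$. Their argument is very short, but it ends with an asymptotic vanishing theorem on $X$, so its bound depends on $X$ itself. To make either of the last two bounds numerical one needs a further input, such as Matsusaka's big theorem or an effective very ampleness theorem.

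The proof in Section 2 avoids such an input. It only needs three twisted one-forms on $X$ which are independent at {\it one} point, and Riemann--Roch supplies them. We pull back a tangent hyperplane section of $Q$ together with a line on it. Over the line there is a nonzero conormal vector field of the surface. If $d$ is large, Cramer's rule and Kodaira vanishing extend a multiple of this field to the whole surface. Nakano vanishing forces the extension to remain conormal, and this contradicts the negativity of the conormal bundle.

The use of a tangent hyperplane section comes from \cite{S}. From Amerik's work we take the use of Kleiman's theorem (see \cite{A2}) and the idea of comparing the normal bundle of the inverse image of a line with twisted tensors on $X$ (see \cite{A3}, Section 2.2). Lemma \ref{sections} below is a standard degree count in the style of Matsusaka.

In Section 3 we specialize to hypersurfaces, where the constants are smaller:

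\begin{theorem}\label{hyper}
If $X$ is a smooth hypersurface of degree $n$ in $\PP^4$, then every nonconstant morphism $X\to Q$ has generator degree at most $2n+2$.
\end{theorem}

For comparison, the bound in \cite{S} grows like $(2+2\sqrt3)n$, and \cite{A2} gives $3n$.

\section{Proof of Theorem 1}

Besides Riemann--Roch and elementary facts about degrees, we use two classical results. The first is the Kodaira--Akizuki--Nakano theorem (see \cite{GH}, Chapter 1, Section 2).

\begin{theorem}\label{KAN}
Let $A$ be an ample divisor on a smooth projective variety $Y$. Then $H^q(Y,\Omega_Y^p(-A))=0$ for $p+q<\dim Y$.
\end{theorem}

The second is Kleiman's version of Bertini's theorem (see \cite{Ha}, Chapter III, Theorem 10.8), for the transitive action of $SO(5)$ on $Q$.

\begin{theorem}\label{Kleiman}
Let $Y\to Q$ and $Z\to Q$ be morphisms from smooth varieties. After the first is composed with a general element of $SO(5)$, the scheme $Y\times_QZ$ is empty or smooth of pure dimension $\dim Y+\dim Z-3$.
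\end{theorem}

Theorem \ref{main} follows at once from two lemmas, whose proofs come after it.

\begin{lemma}\label{forms}
Let $b\geq0$ be an integer, and suppose that $\eta_1,\eta_2,\eta_3\in H^0(X,\Omega_X(bH))$ satisfy $\eta_1\wedge\eta_2\wedge\eta_3\neq0$. Then $d\leq 2(k+3b)$.
\end{lemma}

\begin{lemma}\label{sections}
For $m=|k|+13$, the rational map defined by $|mH|$ has three-dimensional image.
\end{lemma}

{\it Proof of Theorem \ref{main}:} By Lemma \ref{sections} there are sections $s_0,\dots,s_3$ of $\cO_X(mH)$ such that $s_1/s_0$, $s_2/s_0$, $s_3/s_0$ are algebraically independent. The twisted forms
\begin{equation}\label{eta}
\eta_i=s_0\,{\rm d}s_i-s_i\,{\rm d}s_0=s_0^2\,{\rm d}(s_i/s_0)\in H^0(X,\Omega_X(2mH))
\end{equation}
then have nonzero wedge product. Lemma \ref{forms} gives $d\leq 2(k+6m)\leq 14|k|+156$. \hfill$\Box$

\bigskip

{\it Proof of Lemma \ref{forms}:} Put $D=K_X+3bH$ and $\delta=\eta_1\wedge\eta_2\wedge\eta_3\in H^0(X,\cO_X(D))$.

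\medskip

{\it Step 1: the cone.} Write the equation of $Q$ as $y_0y_4=y_1y_3-y_2^2$. The section $y_4=0$ is a quadric cone, covered by the finite morphism
\[
g:\PP^2\to Q,\qquad (u:v:w)\mapsto(w^2:u^2:uv:v^2:0).
\]
The only point over the vertex is $o=(0:0:1)$. Along the cone, ${\rm d}y_4$ is a well defined section of $\Omega_Q(1)$, which vanishes only at the vertex. It gives a section $\nu$ of $g^*\Omega_Q\otimes\cO_{\PP^2}(2)$ which vanishes only at $o$. As $y_4\circ g=0$, this section is killed by the natural map $g^*\Omega_Q\to\Omega_{\PP^2}$. In the charts $w=1$ and $y_0=1$ we have
\[
\nu=v^2\,{\rm d}y_1-2uv\,{\rm d}y_2+u^2\,{\rm d}y_3 .
\]
On the line $\ell=\{u=0\}$ this becomes $v^2\,{\rm d}y_1$, and $o$ is the only zero of $v$ on $\ell$. Therefore
\[
\sigma=(\nu/v^2)|_\ell
\]
is a nowhere vanishing section of $g^*\Omega_Q|_\ell$. Its image in $\Omega_{\PP^2}|_\ell$ is zero.

\medskip

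{\it Step 2: pulling back.} Compose $f$ with a general element of $SO(5)$, which does not change $d$. Then $g(o)$ lies outside the proper closed subset $f(\{\delta=0\})$ of $Q$, and $X\times_Q\PP^2$ is smooth of pure dimension $2$ by Theorem \ref{Kleiman}. Let $S$ be one of its components. The projections $\pi:S\to X$ and $\rho:S\to\PP^2$ are finite. We keep the names $H$, $D$, $\eta_i$, $\delta$ for the pullbacks by $\pi$, regarding the $\eta_i$ as twisted sections of the rank $3$ bundle $E=\pi^*\Omega_X$. The divisor $H$ is ample on $S$. Since $f\pi=g\rho$, the divisor $C=\rho^*\ell$ satisfies
\[
2C\equiv dH .
\]

At each point of $S$, the tangent space of $S$ is the kernel of the map $T_X\oplus T_{\PP^2}\to T_Q$ given by ${\rm d}f-{\rm d}g$. This kernel has dimension $2$, so the map is onto. Thus a nonzero covector on $Q$ cannot pull back to zero under both $f$ and $g$. It follows that the map $\rho^*g^*\Omega_Q=\pi^*f^*\Omega_Q\to E$ turns $\nu$ and $\sigma$ into sections
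\[
\nu\in H^0(S,E(2C)),\qquad \sigma\in H^0(C,E|_C),
\]
of which the first has finitely many zeros and the second has none. Moreover $\delta\sigma\neq0$, because $\delta$ does not vanish at the points of $\rho^{-1}(o)\subset C$.

By Step 1, both $\nu$ and $\sigma$ are killed by the natural map $\theta:E\to\Omega_S$. As $\pi$ is finite, $\theta$ has generic rank $2$. So every local section of $\ker\theta$ is a rational multiple of $\nu$. The multiplier is regular outside the finitely many zeros of $\nu$, hence everywhere. This gives an exact sequence
\begin{equation}\label{conormal}
0\longrightarrow\cO_S(-2C)\stackrel{\nu}{\longrightarrow}E\stackrel{\theta}{\longrightarrow}\Omega_S .
\end{equation}

\medskip

{\it Step 3: extending $\delta\sigma$.} Suppose that $d>2(k+3b)$. Then $C-D\equiv(d/2-k-3b)H$ is ample on $S$, and so are $C-D+bH$ and $2C-D$. By Theorem \ref{KAN},
\begin{align}
H^1(S,\cO_S(D-bH-C))&=0,\label{v1}\\
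H^0(S,\Omega_S(D-C))&=0,\label{v2}\\
H^0(S,\cO_S(D-2C))&=0.\label{v3}
\end{align}
Cramer's rule in $E|_C$ reads
\[
\delta\sigma=a_1\eta_1+a_2\eta_2+a_3\eta_3,
\]
where $a_i\in H^0(C,\cO_C(D-bH))$ is obtained from $\eta_1\wedge\eta_2\wedge\eta_3$ by putting $\sigma$ in place of $\eta_i$. By (\ref{v1}), each $a_i$ extends to a section $\tilde a_i$ of $\cO_S(D-bH)$. Hence
\[
\alpha=\tilde a_1\eta_1+\tilde a_2\eta_2+\tilde a_3\eta_3\in H^0(S,E(D))
\]
restricts to $\delta\sigma$ on $C$. As $\theta$ kills $\sigma$, the section $\theta(\alpha)$ of $\Omega_S(D)$ vanishes on the divisor $C$, so it is zero by (\ref{v2}). Now (\ref{conormal}) and (\ref{v3}) give $\alpha=0$. This contradicts $\delta\sigma\neq0$. \hfill$\Box$

\bigskip

{\it Proof of Lemma \ref{sections}:} For an integer $t>k$, the higher cohomology of $\cO_X(tH)$ vanishes by Theorem \ref{KAN} and Serre duality. So Riemann--Roch gives
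\[
h^0(X,\cO_X(tH))=\frac{2t-k}{24}\,\bigl(2t(t-k)H^3+c_2(X)H\bigr).
\]
Fix $t=|k|+1=m-12$. The left side is nonnegative, so $c_2(X)H\geq-2t(t-k)H^3$. Inserting this into the formula for $N=h^0(X,\cO_X(mH))$, we get
\begin{equation}\label{many}
N\geq(2m-k)(m+t-k)H^3\geq(m+13)(m+1)H^3>m^2H^3+2 .
\end{equation}

Let $W\subset\PP^{N-1}$ be the closure of the image of $X$, and suppose that its dimension $e$ is $1$ or $2$. As $W$ is irreducible and lies in no hyperplane, $\deg W\geq N-e$ (see \cite{GH}, Chapter 1, Section 3). The moving part of $|mH|$ has class $m'H$ with $0<m'\leq m$. So $e$ general members of it meet properly, in an effective cycle of $H$-degree at most $m^2H^3$. Outside the base locus, their intersection is the disjoint union of the nonempty fibres over the $\deg W$ points of a general linear section of $W$. The cycle therefore has at least $\deg W$ components, each of $H$-degree at least $1$. Hence $N-2\leq\deg W\leq m^2H^3$, contrary to (\ref{many}). \hfill$\Box$

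\begin{remark}{\rm
The special geometry of $Q$ enters in Step 1. The twist of $\nu$ equals its order of vanishing at $o$, so that $\sigma$ carries no twist. For the same cone in $\PP^3$, the twist of $\nu$ would be $4$ and that of $\sigma$ would be $2$. Step 3 would then fail, as it must.}
\end{remark}

\section{Proof of Theorem 2}

When $H$ is very ample, Lemma \ref{sections} is not needed.

\medskip

{\it Proof of Theorem \ref{hyper}:} By the Lefschetz theorem we can take for $H$ a hyperplane section, and $k=n-5$ by adjunction. Use four general linear forms $s_0,\dots,s_3$ in (\ref{eta}), with $m=1$. Lemma \ref{forms} applies with $b=2$ and gives $d\leq2(n-5+6)=2n+2$. \hfill$\Box$

\begin{remark}{\rm
As noted in \cite{S}, the Fermat hypersurface of even degree $n$ maps onto $Q$ with generator degree $n/2$. So the bounds on $d$ in Theorems \ref{main} and \ref{hyper} have the right order of growth. For cubics the bound in \cite{S} is smaller than ours. It is used there to exclude all nonconstant morphisms from a smooth cubic to $Q$, a further result which we do not reprove.}
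\end{remark}

\end{document}
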